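\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\aem}{\widehat{\boldsymbol{\mu}}^N}
\DeclareMathOperator{\rate}{rate}

\title[Convergence of the adapted empirical measure]{A short proof of the convergence of the adapted empirical measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Backhoff, Bartl, Beiglb\"ock and Wiesel showed that the law of any process in $([0,1]^d)^T$ is consistently estimated, in adapted Wasserstein distance, by rounding independent sample paths to a grid. For Lipschitz kernels they also obtained a rate of convergence and a Gaussian deviation bound.

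We derive all three results from a single recursion, which runs forward in time and holds for every realization of the sample. Each observation is centred at its own conditional law, so that the statistical error is the norm of a sum of independent variables and can be controlled by a variance computation. The proof uses no dynamic programming, no conditioning on cell counts, no auxiliary process and no known rate for empirical measures. For $d=2$ it replaces the logarithm in the rate by its square root.
\end{abstract}

\maketitle

\section{Introduction}

Let $D=[0,1]^d$, with the Euclidean distance. The Wasserstein distance of $\alpha,\beta\in\Prob(D)$ is
\[
\W(\alpha,\beta):=\inf_\gamma\int|x-y|\,\gamma(dx,dy),
\]
where $\gamma$ ranges over the couplings of $\alpha$ and $\beta$. Empirical measures converge in this distance at well understood rates \cite{FG}.

For laws of processes one also wants to recover the conditional law of the future given the past, and here the empirical measure fails \cite{PP16}. If the first coordinate has no atoms, the first step of a sample path already determines all the others. Backhoff, Bartl, Beiglb\"ock and Wiesel \cite{BBBW} proved that rounding the sample to a suitable grid repairs this defect. The purpose of this note is to give a short proof of their theorems.

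\subsection{Bi-causal couplings and the adapted Wasserstein distance}

Fix $d\geq1$ and $T\geq 2$. We write $x_{s:t}=(x_s,\dots,x_t)$ and equip $D^t$ with the distance $|x-y|=\sum_{s\leq t}|x_s-y_s|$. For $\mu\in\Prob(D^T)$ and $x\in D^t$, $0\leq t<T$, let $\mu_x\in\Prob(D)$ be (a Borel version of) the conditional law of the next coordinate given that the first $t$ coordinates equal $x$. For $t=0$, the space $D^0$ is a single point and $\mu_x$ is the first marginal.

A coupling $\pi(dx,dy)$ of $\mu,\nu\in\Prob(D^T)$ is \emph{causal} if, for each $t<T$, the variables $y_{1:t}$ and $x_{t+1:T}$ are conditionally independent given $x_{1:t}$. It is \emph{bi-causal} if this also holds with $x$ and $y$ exchanged. The \emph{adapted Wasserstein distance} is
\[
\AW(\mu,\nu):=\inf_{\pi\text{ bi-causal}}\int\sum_{t=1}^T|x_t-y_t|\,\pi(dx,dy).
\]

\subsection{Main results}

Let $X^1,X^2,\dots$ be independent with law $\mu\in\Prob(D^T)$.

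\begin{definition}[Adapted empirical measure, \cite{BBBW}]\label{def:aem}
Let $r=1/(T+1)$ if $d=1$ and $r=1/(dT)$ if $d\geq2$. For $N\geq 1$, fix an integer $m$ with $N^r/2\leq m\leq 2N^r$ and divide $D$ into $m^d$ disjoint cubes of side $1/m$. Let $\varphi$ send each point to the centre of its cube, and put
\[
Y^n:=\big(\varphi(X^n_1),\dots,\varphi(X^n_T)\big),\qquad
\aem:=\frac1N\sum_{n=1}^N\delta_{Y^n}.
\]
\end{definition}

In \cite{BBBW} one takes $m=N^r$; our definition allows either rounding of this number. The next three statements are Theorems 1.3, 1.5 and 1.7 of that paper, the last two in a slightly sharper form.

\begin{theorem}[Almost sure convergence]\label{thm:as}
For every $\mu\in\Prob(D^T)$ we have $\AW(\mu,\aem)\to0$ almost surely as $N\to\infty$.
\end{theorem}

The quantitative results need some regularity.

\begin{assumption}[Lipschitz kernels]\label{ass:lip}
The kernels of $\mu$ can be chosen such that, for some $L\geq0$, we have $\W(\mu_x,\mu_{x'})\leq L|x-x'|$ for all $t<T$ and $x,x'\in D^t$.
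\end{assumption}

\begin{theorem}[Average rate]\label{thm:rate}
If Assumption \ref{ass:lip} holds, then for all $N\geq1$
\[
E\big[\AW(\mu,\aem)\big]\leq C\rate(N),\qquad
\rate(N):=\begin{cases}
N^{-1/(T+1)}, & d=1,\\
N^{-1/(2T)}\sqrt{\log(N+1)}, & d=2,\\
N^{-1/(dT)}, & d\geq3,
\end{cases}
\]
where $C$ depends only on $d$, $T$ and $L$.
\end{theorem}

\begin{theorem}[Deviation]\label{thm:dev}
If Assumption \ref{ass:lip} holds, then for all $N\geq1$ and $\varepsilon>0$
\[
P\big[\AW(\mu,\aem)\geq C\rate(N)+\varepsilon\big]\leq\exp(-cN\varepsilon^2),
\]
where $C$ depends only on $d$, $T$ and $L$, and $1/c=2dT^2(1+L)^{2T-2}$.
\end{theorem}

The bounds in \cite{BBBW} have $\log(N+1)$ in place of its square root, and a factor $2T$ in front of the exponential.

\subsection{Connection with existing literature}

\subsubsection{Earlier proofs}
The distance $\AW$ goes back to R\"uschendorf \cite{Ru} and to Pflug and Pichler \cite{PP12}. The proof in \cite{BBBW} bounds it by backward induction in the dynamic programming principle. It then shows that, given the numbers of observations in the cells, the empirical kernels are independent and distributed as ordinary empirical measures. The rates of \cite{FG} and a subgaussian estimate are applied cell by cell. Consistency is proved first for continuous kernels. A general law is then approximated using the theorems of Lusin and Dugundji, and a second sample, drawn from the approximating law, is coupled to the first.

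Acciaio and Hou \cite{AH} extend this method to $\mathbb R^d$. Mirmominov and Wiesel \cite{MW} treat mixing observations. They already do without the conditional independence, using multiscale partitions and covariance bounds instead, and they apply a bounded differences inequality to the whole sample, as we shall. For consistency they pass through Gaussian smoothing and total variation bounds, following Hou \cite{Hou}. Both \cite{AH} and \cite{MW} cover settings which are not considered here.

\subsubsection{The present proof}
Two choices make our argument short. First, we compare $Y^n_{t+1}$ with its conditional law given the \emph{unrounded} past $X^n_{1:t}$. The differences are independent and centred for every $\mu$, and they can be summed without dividing by a random cell count. Second, we work with one coupling, built forward in time, and allow an additive error in the Lipschitz condition, see \eqref{eq:reg}. Every law satisfies this weakened condition with an error of small mean. Thus the recursion which gives the rates also gives consistency.

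The ingredients have predecessors. The coupling is a Markov construction in the sense of \cite{Ru}, and our recursion is a forward counterpart of \cite[Lemmas 3.1 and 3.2]{BBBW}. Centring each response at its own conditional expectation is the device behind Stone's theorem on local averaging \cite{St}; see \cite{DMP,BCJ} for the estimation of a single kernel in Wasserstein distance. Lusin's theorem appears in \cite{BBBW}, and our use of it is close to Eder's modulus of continuity \cite{Ed}, which is applied to $\AW$ in \cite{BLPW}. Inequality \eqref{eq:fourier} is a discrete form of the Fourier bound of Bobkov and Ledoux \cite{BL}, and the square root for $d=2$ is due to their method.

\subsection{Organization of the paper}

Section \ref{sec:prep} defines the coupling and the error term. Theorems \ref{thm:rate}, \ref{thm:dev} and \ref{thm:as} are proved in Sections \ref{sec:rate}, \ref{sec:dev} and \ref{sec:as}, in this order. Section \ref{sec:markov} treats the estimator of \cite{BBBW} for Markov processes.

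\section{Notation and preparations}\label{sec:prep}

We use the following textbook facts.
\begin{enumerate}[(a)]
\item \emph{Duality} \cite[Remark 6.5]{Vi}. For a signed measure $\sigma$ on $D$ with $\sigma(D)=0$, let $\|\sigma\|$ be the supremum of $\int f\,d\sigma$ over all $1$-Lipschitz $f\colon D\to\mathbb R$. Then $\W(\alpha,\beta)=\|\alpha-\beta\|$. This distance is at most $\sqrt d$.
\item \emph{Measurable selection} \cite[Corollary 5.22]{Vi}. An optimal coupling for $\W(\alpha,\beta)$ can be chosen as a Borel function of $(\alpha,\beta)$.
\item \emph{McDiarmid's inequality} \cite[Theorem 6.2]{BLM}. If a function $F$ of $N$ independent variables changes by at most $b$ when one of them is changed, then $P[F-E[F]\geq\varepsilon]\leq\exp(-2\varepsilon^2/(Nb^2))$ for all $\varepsilon>0$.
\item \emph{Lusin's theorem} \cite[Theorem 17.12]{Ke}. Given a Borel map from $D^t$ to a separable metric space, a probability on $D^t$ and $\delta>0$, the restriction of the map to some compact set of probability at least $1-\delta$ is continuous.
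\end{enumerate}

From now on $\nu:=\aem$, and the dependence on $N$ is left out of the notation. Let $\Gamma$ be the set of the $m^d$ centres and $h:=\sqrt d/(2m)$. Then $|z-\varphi(z)|\leq h$ on $D$, so that $\W(\alpha,\varphi_*\alpha)\leq h$ for the image $\varphi_*\alpha$ of any $\alpha\in\Prob(D)$. The constant $C$ may change from line to line. It depends only on $d$ and $T$, and on $L$ where Assumption \ref{ass:lip} is in force.

\subsection*{The error term}
For $0\leq t<T$ and $g\in\Gamma^t$ let $I_g:=\{n\leq N:Y^n_{1:t}=g\}$. Under $\nu$ the history $g$ has probability $|I_g|/N$, and if $I_g\neq\emptyset$ its kernel is
\[
\nu_g=\frac1{|I_g|}\sum_{n\in I_g}\delta_{Y^n_{t+1}}.
\]
All other histories are given the kernel $\delta_0$. We define
\begin{equation}\label{eq:sigma}
\sigma_g:=\frac1N\sum_{n\in I_g}\big(\delta_{Y^n_{t+1}}-\varphi_*\mu_{X^n_{1:t}}\big),\qquad
S_t:=\sum_{g\in\Gamma^t}\|\sigma_g\|,\qquad
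S:=\sum_{t=0}^{T-1}S_t.
\end{equation}
Each $\sigma_g$ is a signed measure on $\Gamma$ of total mass zero.

\subsection*{The coupling}
Fix a realization of the sample. Using (b), define $\pi\in\Prob(D^T\times D^T)$ one step at a time: given $(x_{1:t},y_{1:t})$, draw $(x_{t+1},y_{t+1})$ from an optimal coupling of $\mu_{x_{1:t}}$ and $\nu_{y_{1:t}}$.

For $s\geq t$, the law of $x_{s+1}$ given $(x_{1:s},y_{1:t})$ is then $\mu_{x_{1:s}}$. Hence the law of $x_{t+1:T}$ given $(x_{1:t},y_{1:t})$ is its law under $\mu$ given $x_{1:t}$. The same holds with $(x,\mu)$ and $(y,\nu)$ exchanged, so $\pi$ is a bi-causal coupling of $\mu$ and $\nu$. Its cost up to time $t$, $a_t:=\int|x_{1:t}-y_{1:t}|\,d\pi$, satisfies
\begin{equation}\label{eq:cost}
a_0=0,\qquad a_{t+1}=a_t+\int\W(\mu_{x_{1:t}},\nu_{y_{1:t}})\,d\pi,\qquad \AW(\mu,\nu)\leq a_T.
\end{equation}

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

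The two lemmas of this section do not require Assumption \ref{ass:lip}.

\begin{lemma}\label{lem:rec}
Let $0\leq t<T$. Suppose that $L\geq0$ and a bounded Borel function $u\colon D^t\to[0,\infty)$ satisfy
\begin{equation}\label{eq:reg}
\W(\mu_x,\mu_{x'})\leq u(x)+u(x')+L|x-x'|\qquad\text{for all }x,x'\in D^t.
\end{equation}
Then, for every realization of the sample,
\[
a_{t+1}\leq(1+L)a_t+(1+Lt)h+S_t+\int u(x_{1:t})\,\mu(dx)+\frac1N\sum_{n=1}^Nu(X^n_{1:t}).
\]
\end{lemma}

\begin{proof}
Let $x\in D^t$, and let $g\in\Gamma^t$ with $I_g\neq\emptyset$. By \eqref{eq:sigma},
\[
\mu_x-\nu_g=\frac1{|I_g|}\sum_{n\in I_g}\big(\mu_x-\varphi_*\mu_{X^n_{1:t}}\big)-\frac{N}{|I_g|}\,\sigma_g.
\]
For $n\in I_g$ we have $|x-X^n_{1:t}|\leq|x-g|+th$. Taking norms and using \eqref{eq:reg}, we get
\[
\W(\mu_x,\nu_g)\leq L|x-g|+(1+Lt)h+u(x)+\frac1{|I_g|}\sum_{n\in I_g}u(X^n_{1:t})+\frac N{|I_g|}\|\sigma_g\|.
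\]
Put $(x,g)=(x_{1:t},y_{1:t})$ and integrate with respect to $\pi$. Since $\pi(y_{1:t}=g)=|I_g|/N$, the denominators $|I_g|$ cancel, and \eqref{eq:cost} gives the claim.
\end{proof}

\begin{lemma}\label{lem:mean}
We have $E[S]\leq C\rate(N)$.
\end{lemma}

\begin{proof}
The functions $e_k(z):=\exp(i\pi k\cdot z)$, $k\in\{1-m,\dots,m\}^d$, form an orthonormal basis for the uniform probability on the grid
\[
Z:=\big\{(j+\tfrac12)/m:0\leq j<2m\big\}^d\supset\Gamma.
\]
Extend a $1$-Lipschitz function $f$ from $D$ to $\mathbb R^d$ so that it is even and $2$-periodic in each coordinate. It remains $1$-Lipschitz. Write $f=\sum_kc_ke_k$ on $Z+2\mathbb Z^d$. A shift by $1/m$ in the $l$-th coordinate changes $f$ by at most $1/m$ and multiplies $c_k$ by $\exp(i\pi k_l/m)$. As $|\exp(i\pi k_l/m)-1|\geq2|k_l|/m$, Parseval's identity gives $\sum_kk_l^2|c_k|^2\leq1/4$ for each $l$. Since $\sigma_g$ lives on $\Gamma$ and has mass zero, the Cauchy--Schwarz inequality yields
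\begin{equation}\label{eq:fourier}
\|\sigma_g\|^2\leq\frac d4\sum_{k\neq0}\frac1{|k|^2}\Big|\int e_k\,d\sigma_g\Big|^2.
\end{equation}

Let $g\in\Gamma^t$ and $p_g:=P[Y^1_{1:t}=g]$. By \eqref{eq:sigma},
\[
\int e_k\,d\sigma_g=\frac1N\sum_{n=1}^N1_{\{Y^n_{1:t}=g\}}\Big(e_k(Y^n_{t+1})-E\big[e_k(Y^n_{t+1})\,\big|\,X^n_{1:t}\big]\Big).
\]
The summands are independent and centred, with variance at most $p_g$. So the left side has second moment at most $p_g/N$, and \eqref{eq:fourier} gives
\[
E\big[\|\sigma_g\|^2\big]\leq \frac{C\Lambda p_g}{N},\qquad \Lambda:=\sum_{j=1}^mj^{d-3},
\]
because at most $Cj^{d-1}$ indices $k$ satisfy $\max_l|k_l|=j$. By Cauchy--Schwarz again,
\begin{equation}\label{eq:mean}
E[S_t]\leq C\sqrt{\Lambda/N}\sum_{g\in\Gamma^t}\sqrt{p_g}\leq C\sqrt{\Lambda m^{dt}/N}.
\end{equation}
Finally, $\Lambda$ is at most $C$, $C\log(m+1)$ or $m^{d-2}$ according as $d=1$, $d=2$ or $d\geq3$. With $t\leq T-1$ and $m\leq2N^r$, the right side of \eqref{eq:mean} is at most $C\rate(N)$ in each case.
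\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Assumption \ref{ass:lip} is \eqref{eq:reg} with $u=0$. Iterating Lemma \ref{lem:rec} from $a_0=0$ gives
\begin{equation}\label{eq:path}
\AW(\mu,\nu)\leq a_T\leq Ch+(1+L)^{T-1}S.
\end{equation}
Take expectations, and use $h\leq C\rate(N)$ and Lemma \ref{lem:mean}.
\end{proof}

\section{Proof of Theorem \ref{thm:dev}}\label{sec:dev}

\begin{lemma}\label{lem:conc}
For every $\mu$ and $\varepsilon>0$ we have
\[
P\big[S-E[S]\geq\varepsilon\big]\leq\exp\Big(-\frac{N\varepsilon^2}{2dT^2}\Big).
\]
\end{lemma}

\begin{proof}
For each $t$, changing one path $X^n$ removes a term from one of the measures $\sigma_g$, $g\in\Gamma^t$, and adds a term to one of them. Both terms have norm at most $\sqrt d/N$. So $S$ changes by at most $2T\sqrt d/N$, and McDiarmid's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dev}]
By \eqref{eq:path} and Lemma \ref{lem:mean},
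\[
\AW(\mu,\nu)\leq C\rate(N)+(1+L)^{T-1}\big(S-E[S]\big).
\]
Now apply Lemma \ref{lem:conc} with $\varepsilon/(1+L)^{T-1}$ in place of $\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm:as}}\label{sec:as}

\begin{lemma}\label{lem:lusin}
For every $\mu$, every $0\leq t<T$ and every $\delta>0$, there are $L$ and $u$ as in Lemma \ref{lem:rec} with $\int u(x_{1:t})\,\mu(dx)\leq(1+\sqrt d)\delta$.
\end{lemma}

\begin{proof}
By Lusin's theorem, $x\mapsto\mu_x$ is continuous on a compact set $K\subset D^t$ with $\mu(x_{1:t}\notin K)\leq\delta$. It is uniformly continuous there, so for some $\eta>0$ we have $\W(\mu_x,\mu_{x'})\leq\delta$ whenever $x,x'\in K$ and $|x-x'|\leq\eta$. As $\W\leq\sqrt d$ always, \eqref{eq:reg} holds with $u:=\delta+\sqrt d\,1_{K^c}$ and $L:=\sqrt d/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:as}]
As $N\to\infty$ we have $h\to0$. Lemmas \ref{lem:mean} and \ref{lem:conc} and the Borel--Cantelli lemma show that $S\to0$ almost surely.

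We prove by induction on $t$ that $a_t\to0$ almost surely, starting from $a_0=0$. Suppose this holds for some $t<T$. Given $\delta>0$, choose $L$ and $u$ by Lemma \ref{lem:lusin}; they do not depend on $N$ or on the sample. In Lemma \ref{lem:rec} the first three terms on the right then tend to zero, and the strong law of large numbers applies to the last. Hence, almost surely,
\[
\limsup_{N\to\infty}a_{t+1}\leq2\int u(x_{1:t})\,\mu(dx)\leq2(1+\sqrt d)\delta.
\]
The coupling $\pi$ does not depend on $\delta$, so letting $\delta\to0$ along a sequence completes the induction. Thus $\AW(\mu,\nu)\leq a_T\to0$ almost surely.
\end{proof}

\section{The estimator for Markov processes}\label{sec:markov}

Suppose that $\mu$ is Markov, with kernels $\mu_{x_{1:t}}=\mu_{t,x_t}$ for $1\leq t<T$. Assumption \ref{ass:lip} now refers to these kernels. Take $r$, and hence $m$ and $Y^n$, as in Definition \ref{def:aem} for two time steps, and put $I_{t,g}:=\{n\leq N:Y^n_t=g\}$ for $g\in\Gamma$. Following \cite[Section 6]{BBBW}, let $\nu$ be the Markov law with initial distribution $\frac1N\sum_n\delta_{Y^n_1}$ and transition kernels
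\[
\nu_{t,g}:=\frac1{|I_{t,g}|}\sum_{n\in I_{t,g}}\delta_{Y^n_{t+1}}\qquad(I_{t,g}\neq\emptyset).
\]
The next result contains \cite[Theorem 6.1]{BBBW}.

\begin{theorem}[Markov]
Theorems \ref{thm:as}, \ref{thm:rate} and \ref{thm:dev} hold for Markov $\mu$ with this $\nu$ in place of $\aem$, and with $\rate(N)$ evaluated at $T=2$.
\end{theorem}

\begin{proof}
By induction on $t$, we have $\nu(y_t=g)=|I_{t,g}|/N$. For $t\geq1$, replace the history by its last coordinate in \eqref{eq:sigma} and in the four lemmas. Thus $g$ runs over $\Gamma$, the set $I_g$ becomes $I_{t,g}$, and $u$ is defined on $D$.

The proof of Lemma \ref{lem:rec} still applies, since $\pi(y_t=g)=|I_{t,g}|/N$ and $\int|x_t-y_t|\,d\pi\leq a_t$. In Lemma \ref{lem:mean} we condition on $X^n_t$. The sum in \eqref{eq:mean} now has at most $m^d$ terms, so that $E[S_t]\leq C\sqrt{\Lambda m^d/N}$, which is the bound for two time steps. The remaining proofs are unchanged.
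\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
B.~Acciaio and S.~Hou.
Convergence of adapted empirical measures on $\mathbb R^d$.
\emph{Ann. Appl. Probab.}, 34, 2024. arXiv:2211.10162.

\bibitem{BBBW}
J.~Backhoff, D.~Bartl, M.~Beiglb\"ock, and J.~Wiesel.
Estimating processes in adapted Wasserstein distance.
\emph{Ann. Appl. Probab.}, 32(1):529--550, 2022. arXiv:2002.07261.

\bibitem{BCJ}
C.~B\'en\'ezet, Z.~Cheng, and S.~Jaimungal.
Learning conditional distributions on continuous spaces.
arXiv:2406.09375, 2024.

\bibitem{BLPW}
J.~Blanchet, M.~Larsson, J.~Park, and J.~Wiesel.
Bounding adapted Wasserstein metrics.
arXiv:2407.21492, 2024.

\bibitem{BL}
S.~G. Bobkov and M.~Ledoux.
A simple Fourier analytic proof of the AKT optimal matching theorem.
\emph{Ann. Appl. Probab.}, 31(6):2567--2584, 2021.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities}.
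Oxford University Press, 2013.

\bibitem{DMP}
C.~Dombry, T.~Modeste, and R.~Pic.
Stone's theorem for distributional regression in Wasserstein distance.
arXiv:2302.00975, 2023.

\bibitem{Ed}
M.~Eder.
Compactness in adapted weak topologies.
arXiv:1905.00856, 2019.

\bibitem{FG}
N.~Fournier and A.~Guillin.
On the rate of convergence in Wasserstein distance of the empirical measure.
\emph{Probab. Theory Related Fields}, 162:707--738, 2015.

\bibitem{Hou}
S.~Hou.
Convergence of the adapted smoothed empirical measures.
arXiv:2401.14883, 2024.

\bibitem{Ke}
A.~S. Kechris.
\emph{Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem{MW}
R.~Mirmominov and J.~Wiesel.
Convergence of the adapted empirical measure for mixing observations.
arXiv:2512.18838, 2025.

\bibitem{PP12}
G.~C. Pflug and A.~Pichler.
A distance for multistage stochastic optimization models.
\emph{SIAM J. Optim.}, 22(1):1--23, 2012.

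\bibitem{PP16}
G.~C. Pflug and A.~Pichler.
From empirical observations to tree models for stochastic optimization: convergence properties.
\emph{SIAM J. Optim.}, 26(3):1715--1740, 2016.

\bibitem{Ru}
L.~R\"uschendorf.
The Wasserstein distance and approximation theorems.
\emph{Z. Wahrsch. Verw. Gebiete}, 70:117--129, 1985.

\bibitem{St}
C.~J. Stone.
Consistent nonparametric regression.
\emph{Ann. Statist.}, 5(4):595--645, 1977.

\bibitem{Vi}
C.~Villani.
\emph{Optimal Transport: Old and New}.
Springer, 2009.

\end{thebibliography}

\end{document}
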